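\documentclass[11pt, a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{A new Markov equivalence for margins of Bayesian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The model that a Bayesian network with latent variables induces on
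  its observed variables is determined by a hyper-graph called an
  mDAG.  Different mDAGs can give the same model, and a few rules are
  known for proving that they do.  The Henson--Lal--Pusey conjecture
  asserts that one such rule detects every mDAG whose model is defined
  by conditional independence alone.

  We prove an equivalence theorem of a new kind for observed variables
  with finite state-spaces.  It replaces a latent variable by
  independent latent variables, each with strictly fewer children,
  without adding any directed edges.  As a consequence the conjecture
  is false: there is an explicit, very large mDAG that realizes every
  distribution on every finite state-space, yet fails the criterion of
  Henson, Lal and Pusey.  In contrast, we show that their criterion
  does characterize saturation for all ordinary mixed graphs, and for
  all mDAGs on at most four vertices.  Finally we give a four-vertex
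  mDAG that is saturated for binary variables but not in general,
  which disproves a conjecture of Ansanelli, Wolfe and Spekkens.
\end{abstract}

\section{Introduction}

When some variables in a directed acyclic graph (DAG) model are
hidden, the distribution of the others may be restricted by
conditional independences, by further polynomial equations, and by
inequalities such as Bell's.  These restrictions are all that
observational data can reveal about the graph.  It is therefore
important to know when two graphs impose the same restrictions, and in
particular when a graph imposes none.

The basic result is due to \citet{evans:16}.  He associated with each
latent variable DAG a hyper-graph on the observed vertices, its
\emph{mDAG}, and proved that DAGs with the same mDAG have the same
marginal model.  The converse fails.  Evans gave a rule for
recognizing some pairs of equivalent mDAGs, and left a full
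characterization open; even on four vertices it was unclear which
mDAGs are \emph{saturated}, meaning that they realize every
distribution.

Other rules have been given by \citet{henson:14} and
\citet{ansanelli:26}.  All of them rest on the same mechanism: a
vertex that sees every input of another vertex can reproduce that
vertex's output, and a vertex that sees the output and the observed
inputs can resample the latent one.  \citet{henson:14} turned their
rule into a sufficient condition for a model to be defined by
conditional independence alone.  The statement that this condition is
also necessary is known as the \emph{HLP conjecture}, and
\citet{khanna:24} confirmed it for all but three of the 2809 mDAGs on
four vertices.

In this paper we show that there is a second mechanism.  A vertex may
be unable to see another variable, and unable to see all of its
inputs, but still be able to \emph{decode} it from the variables that
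it does see.  Our main result, Theorem \ref{thm:main}, gives graphical
conditions under which this can be arranged without error for every
distribution, however large or degenerate the finite state-spaces are.
It extends the equivalence theorem of \citet{evans:16} to pairs of
graphs that the earlier rules cannot connect, and it disproves the HLP
conjecture (Corollary \ref{cor:hlp}).

The counterexample is a saturated mDAG with many vertices and large
hyper-edges.  We show that no saturated counterexample can be an
ordinary mixed graph, or have at most four vertices, by characterizing
saturation in both classes (Theorem \ref{thm:small}).  This decides the
three four-vertex cases left open by \citet{ansanelli:26}.  The proof
also shows that saturation can depend on the number of states, contrary
to a conjecture of the same authors.  We do not obtain a complete
characterization of Markov equivalence, and we consider only finite
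state-spaces.

Section \ref{sec:models} fixes definitions and reviews earlier work.
Section \ref{sec:order} identifies a graphical property that the known
rules preserve.  Section \ref{sec:schemes} solves a sampling problem,
from which Section \ref{sec:main} deduces the main theorem and the
counterexample.  Section \ref{sec:small} treats ordinary graphs and
small graphs, and Section \ref{sec:discuss} lists some open problems.

\section{Marginal Models} \label{sec:models}

We use the terminology of \citet{evans:16}, and cite results from that
paper by their numbers in the arXiv version.

\begin{dfn}
  An \emph{mDAG} $\G$ consists of a DAG on a finite set $V$ and a
  collection of non-empty subsets of $V$, called \emph{faces}, which
  contains all singletons and is closed under taking non-empty
  subsets.  The maximal faces are \emph{facets}.  If every face has at
  most two elements then $\G$ is an \emph{acyclic directed mixed
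    graph} (ADMG).

  We write $\pa(v)$ and $\ch(v)$ for the parents and children of $v$,
  and put $\pa(C) = \bigcup_{c \in C} \pa(c)$.  A \emph{source} is a
  vertex with no parents.  A \emph{subgraph} is an mDAG obtained by
  discarding vertices, edges or faces.  The \emph{induced subgraph}
  $\G_U$ keeps the vertices, edges and faces that lie inside $U$.
\end{dfn}

Each vertex $v$ carries a variable $X_v$ with values in a finite
non-empty set $\X_v$, and $\X_U$ denotes the product of these sets
over $v \in U$.

\begin{dfn} \label{dfn:model}
  A distribution $P$ on $\X_V$ belongs to the \emph{marginal model}
  $\M(\G)$ if there are independent latent variables $\Lambda_B$, one
  for each facet $B$, and measurable functions $f_v$, such that the
  solution of
  \[
    X_v = f_v\big(X_{\pa(v)}, (\Lambda_B)_{B \ni v}\big), \qquad v \in V,
  \]
  has distribution $P$.  We call this a \emph{realization} of $P$.
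  Two mDAGs on $V$ are \emph{Markov equivalent} if their marginal
  models agree for every finite $\X_V$.  An mDAG is \emph{saturated}
  if its model contains all distributions on every finite $\X_V$.
\end{dfn}

Attaching further independent variables to arbitrary faces gives the
same model, since each can be absorbed into the variable of a facet.
This covers private error variables, so $\M(\G)$ is the margin of the
\emph{canonical DAG} of $\G$, which has a parentless latent vertex with
children $B$ for each facet $B$ of size at least two.

The following facts are standard; for (a) see also \citet{rosset:18}.

\begin{lem} \label{lem:basic}
  \begin{enumerate}[(a)]
  \item Every $P \in \M(\G)$ has a realization in which each latent
    variable takes finitely many values, all with positive
    probability.
  \item If $\H$ is a subgraph of $\G$ on the same vertices, then
    $\M(\H) \subseteq \M(\G)$.
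  \item Induced subgraphs of a saturated mDAG are saturated.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) The distribution $P$ is the mean of the conditional
  distributions of $X_V$ given $\Lambda_B$.  These lie in a
  finite-dimensional simplex, so $P$ is a convex combination of
  finitely many of them.  Change the law of $\Lambda_B$ accordingly,
  and repeat for each facet.  Part (b) is immediate.  For (c), give
  each vertex outside $U$ a single state, and attach $\Lambda_B$ to
  $B \cap U$.
\end{proof}

From now on all realizations are taken to be as in (a).

\subsection{Existing Results} \label{sec:existing}

By Theorem 4.13 of \citet{evans:16}, the margin of any DAG model is
$\M(\G)$, where $\G$ is the latent projection of the DAG.  The known
ways of comparing the models of different mDAGs use the following
moves.

\begin{enumerate}[(R1)]
\item Pass to a subgraph on the same vertices.
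\item Add an edge $v \to w$, where $\pa(v) \subseteq \pa(w)$ and every
  facet containing $v$ also contains $w$.
\item Take a set $C$ and a disjoint face $D$ such that
  $C \cup \pa(C) \subseteq \pa(d)$ for all $d \in D$, and such that
  every facet meeting $C$ either lies inside $C$ or contains $D$.
  Replace each facet $F \subseteq C$ by $F \cup D$.
\end{enumerate}

Move (R1) cannot enlarge the model, and the other two preserve it.
Move (R2) is due to \citet{henson:14}.  Proposition 6.1 of
\citet{evans:16} combines (R2) with the case of (R3) in which only one
facet meets $C$, and \citet{ansanelli:26} extended this merging of
facets to allow several.

\citet[][Theorem 26]{henson:14} work with DAGs that have latent
vertices, and show that none of the following operations enlarges the
marginal model:
\begin{enumerate}[(H1)]
\item removing an edge;
\item removing an isolated latent vertex;
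\item adding $v \to w$ when there is a directed path from $v$ to $w$
  whose intermediate vertices are all latent;
\item adding $v \to w$ when $v$ has a latent parent and every parent
  of $v$ is a parent of $w$.
\end{enumerate}
An mDAG satisfies the \emph{HLP criterion} if these operations can
turn its canonical DAG into a DAG with no latent vertices and no
additional d-separations among the observed vertices.  Its model then
consists of all distributions obeying the conditional independences
given by d-separation.  The HLP conjecture, so named by
\citet{khanna:24}, is the converse: every mDAG whose model has this
description on all finite state-spaces satisfies the criterion.

The equality constraints of discrete marginal models were determined
by \citet{evans:18}, and \citet{evans:23} showed that an mDAG is free
of inequality constraints precisely when it is equivalent to a DAG.
\citet{khanna:24} and \citet{ansanelli:26} examined the mDAGs on four
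vertices by computer, using among other things the algorithm of
\citet{fraser:20} for deciding which supports are realizable.  The
second of these studies leaves the saturation of three graphs undecided
(its Figure 7.2(e)--(g)).  It also conjectures that an mDAG with
inequality constraints always has some when the variables are binary
(its Conjecture 1).  Recently \citet{bellot:26} characterized
saturation for bidirected components with at most two hyper-edges.

\section{Orderable mDAGs} \label{sec:order}

We first describe the graphs whose saturation can be proved by the
known rules.  For $v \in U \subseteq V$ let
$N_U(v) = U \setminus \ch(v)$, and write $N(v) = N_V(v)$.  Note that
this set contains $v$.

\begin{dfn}
  A vertex $v \in U$ is a \emph{leader} of $\G_U$ if $N_U(v)$ is a
  face.  The mDAG $\G$ is \emph{orderable} if $\G_U$ has a leader for
  every non-empty $U \subseteq V$.
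\end{dfn}

In other words, the value of a leader can be made known to every other
vertex, either along an edge or through a single latent variable.  A
leader of $\G$ is a leader of every induced subgraph containing it.
Hence orderability can be tested by deleting leaders one at a time, in
any order, and seeing whether the graph is exhausted.

\begin{prop} \label{prop:invariant}
  Suppose $\G'$ is obtained from $\G$ by (R1), (R2) or (R3).  If $\G'$
  is orderable then so is $\G$.  For (R2) and (R3) the converse also
  holds.
\end{prop}

\begin{proof}
  Adding edges or faces does not destroy a leader.  This deals with
  (R1) and with the converses.  For the rest, fix $U$ and let $s$ be a
  leader of $\G'_U$.

  For (R2), $s$ is clearly a leader of $\G_U$ unless $s = v$.  If
  $s = v$ then $N_U(v) \setminus \{w\}$ lies in a facet containing
  $v$.  That facet also contains $w$, so again $s$ is a leader of
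  $\G_U$.

  For (R3) the directed edges are unchanged.  If
  $U \cap C = \emptyset$ then $\G_U = \G'_U$, because $D$ is a face.
  So suppose that $U$ meets $C$ and that $s$ is not a leader of
  $\G_U$.  Then $N_U(s) \subseteq F \cup D$ for some facet
  $F \subseteq C$.  We must have $s \in D$, since $s \in C$ would give
  $N_U(s) \subseteq F$.  Every vertex of $U \setminus (C \cup D)$ is
  therefore a child of $s$, and so a descendant of every vertex of
  $C$.

  Now let $t$ be a leader of
  $\G'_{U \setminus D} = \G_{U \setminus D}$.  If $t \in C$ then
  $N_U(t) = N_{U \setminus D}(t)$, which is a face of $\G$.  Otherwise
  $N_{U \setminus D}(t)$ contains $t$ and, by acyclicity, $U \cap C$.
  A facet of $\G$ containing this set meets $C$ without lying inside
  it, so it contains $D$, and hence $N_U(t)$.  In both cases $t$ is a
  leader of $\G_U$.
\end{proof}

\begin{prop} \label{prop:hlp}
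  An mDAG is orderable if and only if it is saturated and satisfies
  the HLP criterion.
\end{prop}

\begin{proof}
  Suppose $\G$ is orderable.  List its vertices so that $v_i$ is a
  leader of the subgraph induced by $U_i = \{v_i, \ldots, v_n\}$.  We
  transform the canonical DAG in stages, so that before stage $i$ each
  of $v_1, \ldots, v_{i-1}$ is a parent of all later vertices.  If
  $N_{U_i}(v_i) = \{v_i\}$ there is nothing to do at stage $i$.
  Otherwise choose a latent vertex whose children include
  $N_{U_i}(v_i)$, and remove all edges into $v_i$ except those from
  this vertex and from $v_1, \ldots, v_{i-1}$.  Then (H4) supplies the
  missing edges from $v_i$ to later vertices.  No edge into a later
  vertex has been removed, so the process can continue.  Finally
  remove the latent vertices.  The result is a complete DAG, so $\G$
  is saturated and satisfies the criterion.

  Conversely, a saturated mDAG has no d-separations, so if it
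  satisfies the criterion then the final DAG is complete, and hence
  orderable.  Starting from the canonical DAG, latent vertices never
  acquire parents.  Thus (H3) adds nothing, while on the associated
  mDAG (H1) and (H2) act as (R1), and (H4) acts as (R2).  Now apply
  Proposition \ref{prop:invariant}.
\end{proof}

\section{Sampling Schemes} \label{sec:schemes}

This section does not involve graphs.  Let $C = \{1, \ldots, k\}$ with
$k \geq 2$, and for $x, x' \in \X_C$ let $\rho(x,x')$ be the number of
coordinates in which they differ.  Distances always refer to $\rho$.

\begin{dfn} \label{dfn:scheme}
  An \emph{$m$-scheme} for a distribution $P$ on $\X_C$ consists of
  independent variables $Y_1, \ldots, Y_k, Z_1, \ldots, Z_m$, each
  taking finitely many values, all with positive probability, and a
  function $\Phi$ with $\Phi(Y,Z) \sim P$, such that:
  \begin{enumerate}[(S1)]
  \item coordinate $c$ of $\Phi(y,z)$ does not depend on $y_c$, for
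    each $c \in C$;
  \item changing a single argument $z_j$ never changes exactly one
    coordinate of $\Phi(y,z)$.
  \end{enumerate}
  A 1-scheme is called \emph{basic}, as is a distribution that has
  one.
\end{dfn}

Property (S2) is what permits decoding.  If all the arguments but
$z_j$ are known, then the remaining possible values of $\Phi$ are at
mutual distance at least two, so any $k-1$ coordinates determine the
last.

Our aim is to find a scheme for every $P$, with $k$ and $m$ independent
of the state-spaces.  Throughout, put
\[
  m = 10^8, \qquad \gamma = 1/9600.
\]

\subsection{Mixtures of Basic Schemes}

The first lemma removes all dependence on the size of the
state-spaces.  Its proof uses a logarithmic maximization of the kind
familiar from graph entropy \citep{csiszar:90}.

\begin{lem} \label{lem:two}
  Every distribution on $\X_C$ is a mixture of at most two basic
  distributions.
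\end{lem}

\begin{proof}
  Regard each point $x$ in the support of $P$ as an edge of a
  bipartite graph, joining $x_1 \in L = \X_1$ to
  $(x_2, \ldots, x_k) \in R = \X_{C \setminus \{1\}}$.  For a
  probability vector $w$ on the disjoint union of $L$ and $R$, let
  $w[x]$ be the sum of the weights of the two endpoints of $x$.
  Choose $w$ to maximize
  \[
    \sum_x P(x) \log w[x].
  \]
  This function is upper semi-continuous and is finite at the uniform
  vector, so the maximum is attained, with $w[x] > 0$ for every edge.
  Put $\mu(x) = P(x)/w[x]$, and let $\mu_v$ be the sum of $\mu(x)$
  over the edges at a vertex $v$.  The derivative of the objective
  along the segment from $w$ towards the point mass at $v$ is
  $\mu_v - 1$, so $\mu_v \leq 1$.  Moreover
  $\sum_v w_v \mu_v = \sum_x P(x) = 1$, so $\mu_v = 1$ whenever
  $w_v > 0$.

  By the Birkhoff--von Neumann theorem, a non-negative matrix with row
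  and column sums at most one is a convex combination of indicator
  matrices of matchings.  Hence there is a random matching $M$ that
  contains each edge $x$ with probability $\mu(x)$.  It always covers
  each $v$ with $w_v > 0$.  Draw a vertex $W \sim w$ independently of
  $M$, and output the edge of $M$ at $W$.  The output is $x$ with
  probability $w[x] \mu(x) = P(x)$.

  It remains to show that the output is basic conditionally on
  $W \in L$, and conditionally on $W \in R$, whenever these events
  have positive probability.  In the first case take $Z_1 = W$ and
  $Y_1 = M$; in the second take $Z_1 = W$ and $Y_2 = M$.  The other
  $Y_c$ are constant.  Property (S1) holds because $W$ determines
  coordinate 1 in the first case and coordinate 2 in the second.  Two
  distinct edges of a matching differ in coordinate 1 and in at least
  one other coordinate, which gives (S2).
\end{proof}

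Mixtures of schemes need not be schemes, since changing the variable
that selects the component could change exactly one coordinate.  We
get around this by selecting the component through a sum of many bits,
on which each bit has little influence, as in collective coin flipping
\citep{benor:85}.

Any finite family of basic schemes can be regarded as functions of the
same arguments $(y, z_1)$, by concatenating their variables.  Say that
two basic schemes with the same arguments \emph{clash} if, at some
value of those arguments, their outputs are at distance exactly one.

\begin{lem} \label{lem:mix}
  Let $\Phi_1, \ldots, \Phi_r$ be basic schemes with the same
  arguments, repetitions being allowed, for distributions
  $P_1, \ldots, P_r$.  Let $p_1, \ldots, p_r \geq 0$ sum to one, and
  suppose that
  \[
    p_{i+1} + \cdots + p_{j-1} \geq \gamma
    \qquad \text{whenever $i < j$ and $\Phi_i$ clashes with $\Phi_j$.}
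  \]
  Then $\sum_i p_i P_i$ has an $m$-scheme.
\end{lem}

\begin{proof}
  Let $Z_2$ be uniform on $[0,1)$, and let $Z_3, \ldots, Z_m$ be fair
  bits with sum $S$.  Write $b_s = \Pr(S = s)$ and
  \[
    T = \sum_{s < S} b_s + Z_2 \, b_S.
  \]
  Then $T$ is uniform on $[0,1)$.  Changing $Z_2$ moves $T$ by less
  than $b_S$, and changing one bit moves it by
  $(1 - Z_2) b_s + Z_2 b_{s+1}$ for some $s$.  In each case the change
  is at most $\max_s b_s \leq (m-2)^{-1/2} < \gamma$.

  Cut $[0,1)$ into consecutive half-open intervals of lengths
  $p_1, \ldots, p_r$, and output $\Phi_i(Y,Z_1)$ when $T$ lies in the
  $i$th interval.  This has the required distribution and satisfies
  (S1).  Changing $Z_1$ leaves $i$ fixed, so (S2) holds for $Z_1$.  If
  changing another $Z_l$ moves $T$ between the $i$th and $j$th
  intervals, then the intervals between them have total length less
  than $\gamma$.  So $\Phi_i$ and $\Phi_j$ do not clash, and (S2)
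  holds for $Z_l$.  Finally, the output depends on $Z_2$ only through
  which of finitely many half-open intervals contains it, so $Z_2$ can
  be replaced by a finite variable.
\end{proof}

\subsection{Two Constructions}

To use Lemma \ref{lem:mix} we need components of weight at least
$\gamma$ to place between those that clash.  One construction works
when $P$ is spread out, and another when it is concentrated.

\begin{lem} \label{lem:spread}
  Suppose $A_0, A_1 \subseteq \X_C$ each have probability at least
  $4\gamma$ under $P$, and that $\rho(x,x') \geq 3$ for all
  $x \in A_0$ and $x' \in A_1$.  Then $P$ has an $m$-scheme.
\end{lem}

\begin{proof}
  Apply Lemma \ref{lem:two} to $P(\cdot \mid A_i)$ and keep the
  heavier component.  This gives a basic distribution $Q_i$, supported
  in $A_i$, with $P \geq 2\gamma Q_i$.  Since $A_0$ and $A_1$ are
  disjoint, $P - 2\gamma Q_0 - 2\gamma Q_1$ is a non-negative measure.
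  By the triangle inequality no point is within distance one of both
  $A_0$ and $A_1$.  We can therefore write this measure as
  $R_0 + R_1$, where $R_i$ is supported at distance at least two from
  $A_i$.  By Lemma \ref{lem:two} again, $R_i$ is a non-negative
  combination of basic distributions $R_i'$ and $R_i''$ supported at
  distance at least two from $A_i$.  (A missing component can be taken
  to be $Q_{1-i}$, with weight zero.)

  Fix a basic scheme for each of these distributions, and list them as
  \[
    R_0', \quad Q_0, \quad R_0'', \quad Q_0, \quad
    Q_1, \quad R_1', \quad Q_1, \quad R_1'',
  \]
  giving each occurrence of $Q_0$ or $Q_1$ weight $\gamma$.
  Consecutive entries have supports at distance at least two, so they
  do not clash.  Entries 2 and 4 are the same function, as are entries
  5 and 7.  Any other pair has an occurrence of $Q_0$ or $Q_1$
  strictly between them.  Hence Lemma \ref{lem:mix} applies.
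\end{proof}

Call a coordinate \emph{quiet} if one of its values has probability at
least $69/70$ under $P$.

\begin{lem} \label{lem:quiet}
  If $P$ has at least four quiet coordinates, then it has an
  $m$-scheme.
\end{lem}

\begin{proof}
  Let $K$ be a set of four quiet coordinates, and denote the likely
  value of each by 0.  The \emph{pattern} of $x$ is the set
  $\{c \in K : x_c \neq 0\}$.  Let $p_T$ be the probability of pattern
  $T$, and put $q = \sum_{|T| = 2} p_T$ and
  $p_* = \sum_{|T| \geq 3} p_T$.  The expected size of the pattern is
  at most $4/70$, so $p_\emptyset > 0$ and $2q + 3p_* \leq 4/70$.  It
  follows that
  \begin{equation} \label{eqn:budget}
    p_* + 16 q \leq \frac{32}{70} < \frac12, \qquad
    \frac{p_{\{b\}}}{1 - p_*} \leq \frac{1}{70} \cdot \frac{105}{103}
    < \frac{1}{64} \quad (b \in K).
  \end{equation}

  For each $c \in K$ include in $Y_c$ a variable $F_c$ with values in
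  $(K \setminus \{c\}) \cup \{0\}$, where
  \[
    \Pr(F_c = b) = \big(p_{\{b\}}/(1 - p_*)\big)^{1/3},
    \qquad b \in K \setminus \{c\}.
  \]
  By (\ref{eqn:budget}) this leaves $\Pr(F_c = 0) > 1/4$.  For each
  pattern $T$ with $|T| \leq 2$ and $p_T > 0$, let $\xi^T$ be a draw
  from $P$ conditioned on that pattern, and include it in $Y_c$ for
  one $c \in K \setminus T$.  All these variables are independent.
  For $b \in K$ and for pairs $T \subset K$, define the events
  \[
    E_b = \{F_c = b \text{ for all } c \in K \setminus \{b\}\}, \qquad
    E_T = \{F_c = 0 \text{ for all } c \in K \setminus T\}.
  \]
  Since $|K| = 4$, each $E_b$ is disjoint from the other $E_{b'}$ and
  from every $E_T$.  Also $\Pr(E_b) = p_{\{b\}}/(1 - p_*)$ and
  $\Pr(E_T) > 1/16$.  Now set, for each pair $T$ with $p_T > 0$,
  \[
    \Psi = \begin{cases}
      \xi^{\{b\}} & \text{on } E_b, \ b \in K,\\
      \xi^\emptyset & \text{otherwise,}
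    \end{cases}
    \qquad\qquad
    \Psi^T = \begin{cases}
      \xi^T & \text{on } E_T,\\
      \Psi & \text{otherwise.}
    \end{cases}
  \]

  We claim these are basic schemes.  They involve neither $Z_1$ nor
  any $Y_c$ with $c \notin K$, so only (S1) for $c \in K$ needs
  checking.  Coordinate $c$ of $\Psi$ is $\xi^{\{c\}}_c$ on $E_c$ and
  0 elsewhere, and this does not involve $Y_c$.  If $c \in T$ then
  neither $E_T$ nor $\xi^T$ involves $Y_c$, so the same is true of
  coordinate $c$ of $\Psi^T$.  If $c \in K \setminus T$ then $\Psi^T$
  and $\Psi$ always agree in coordinate $c$, both being 0 on $E_T$.
  This proves the claim.

  If $p_* > 0$, use Lemma \ref{lem:two} to write $P$, conditioned on a
  pattern of size at least three, as a mixture of at most two basic
  distributions, and choose schemes for them.  These do not clash with
  $\Psi$, whose outputs have patterns of size at most one.  Nor does
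  any $\Psi^T$ clash with $\Psi$: the two agree off $E_T$, and on
  $E_T$ they differ in both coordinates of $T$.

  Give the schemes for the large patterns their mixture weights
  multiplied by $p_*$, give $\Psi^T$ the weight $p_T / \Pr(E_T)$, and
  give the remaining weight to $\Psi$.  By (\ref{eqn:budget}) the
  remainder exceeds $1/2$.  The resulting mixture agrees with $P$ on
  points whose pattern has size at least two.  Each of $\Psi$ and the
  $\Psi^T$ produces pattern $\{b\}$ exactly on $E_b$, and their total
  weight is $1 - p_*$, so the mixture agrees with $P$ on patterns of
  size one.  The rest of the mass has the law of $\xi^\emptyset$.
  Hence the mixture is $P$.

  Finally, list the schemes other than $\Psi$, of which there are at
  most eight, with a copy of $\Psi$ between consecutive entries and at
  both ends.  Sharing the weight of $\Psi$ equally gives each copy
  more than $1/18 > \gamma$, so Lemma \ref{lem:mix} applies.
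\end{proof}

With enough coordinates, one of the two constructions is always
available.

\begin{lem} \label{lem:dichotomy}
  If $k \geq 150$ and $P$ has at most three quiet coordinates, then
  there are sets $A_0$ and $A_1$ as in Lemma \ref{lem:spread}.
\end{lem}

The proof is an averaging argument, given in the Appendix.  Lemmas
\ref{lem:spread}--\ref{lem:dichotomy} together give the result we
need.

\begin{prop} \label{prop:scheme}
  If $|C| \geq 150$, then every distribution on every finite product
  space $\X_C$ has a $10^8$-scheme.
\end{prop}

\section{Markov Equivalent Graphs} \label{sec:main}

Proposition 6.1 of \citet{evans:16} breaks up a facet $C \cup D$ at
the price of having \emph{all} edges from $C$ to $D$.  Our main result
breaks it up even though every vertex of $D$ may lack one of these
edges.

\begin{thm} \label{thm:main}
  Let $\G$ be an mDAG with a facet $B$ that is the disjoint union of
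  $C$ and $D$, where:
  \begin{enumerate}[(i)]
  \item $B$ is the only facet that meets $C$;
  \item $\pa(C) \setminus C \subseteq \pa(v)$ for every $v \in B$;
  \item $|C| \geq 150$, and $|C \setminus \pa(d)| \leq 1$ for every
    $d \in D$.
  \end{enumerate}
  Let $D_1, \ldots, D_m$ be disjoint non-empty subsets of $D$, where
  $m = 10^8$.  Let $\H$ be the mDAG with the same directed edges and
  the same other facets as $\G$, but with $B$ replaced by the faces
  \[
    B \setminus \{c\} \quad (c \in C)
    \qquad \text{and} \qquad
    B \setminus D_j \quad (j = 1, \ldots, m).
  \]
  Then $\G$ and $\H$ are Markov equivalent.
\end{thm}

\begin{proof}
  Since $\H$ is a subgraph of $\G$, it suffices to show that each
  $P \in \M(\G)$ lies in $\M(\H)$.  Take a realization of $P$ in $\G$.
  Write $\Lambda$ for the latent variable of $B$, and $\Gamma$ for the
  collection of all the others.

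  Let $\Pi = \pa(C) \setminus C$.  By (ii) and acyclicity, no vertex
  of $\Pi$ belongs to $B$ or descends from a vertex of $B$.  Hence
  $X_\Pi$ is a function of $\Gamma$.  By (i), substituting the
  equations for $C$ into one another gives
  $X_C = g(X_\Pi, \Lambda)$ for some function $g$.

  For each $\pi \in \X_\Pi$, Proposition \ref{prop:scheme} provides an
  $m$-scheme for the law of $g(\pi, \Lambda)$.  Denote its variables
  by $(Y^\pi, Z^\pi)$ and its output by $\Phi^\pi$.  For each possible
  output $x$, let $\Lambda^{\pi,x}$ have the conditional law of
  $\Lambda$ given $g(\pi, \Lambda) = x$.  Take all these variables to
  be independent of one another and of $\Gamma$.  In $\H$, attach
  $(Y_c^\pi)_\pi$ to the face $B \setminus \{c\}$, attach
  $(Z_j^\pi)_\pi$ to the face $B \setminus D_j$, and attach all the
  $\Lambda^{\pi,x}$ to the face $D$.

  For each $\pi$, the variable $\Lambda^\pi = \Lambda^{\pi, \Phi^\pi}$
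  has the law of $\Lambda$, is independent of $\Gamma$, and satisfies
  $g(\pi, \Lambda^\pi) = \Phi^\pi$.  Put
  $\tilde\Lambda = \Lambda^{X_\Pi}$.  Since $X_\Pi$ is a function of
  $\Gamma$, the pair $(\tilde\Lambda, \Gamma)$ has the same law as
  $(\Lambda, \Gamma)$.  So the solution $\tilde X_V$ of the original
  equations, with $\tilde\Lambda$ in place of $\Lambda$, has
  distribution $P$.  It satisfies $\tilde X_\Pi = X_\Pi$ and
  $\tilde X_C = \Phi^{X_\Pi}$.

  It remains to check that each $\tilde X_v$ is a function of
  $\tilde X_{\pa(v)}$ and the variables attached to faces of $\H$
  containing $v$.  For $v \notin B$ the original equation shows this.
  By (ii), every $v \in B$ sees $\pi = \tilde X_\Pi$.  A vertex
  $c \in C$ sees all of $(Y^\pi, Z^\pi)$ except $Y_c^\pi$, so by (S1)
  it can compute coordinate $c$ of $\Phi^\pi$.  A vertex $d \in D$
  sees all of $(Y^\pi, Z^\pi)$ except at most one $Z_j^\pi$, and by
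  (iii) it sees all but at most one coordinate of
  $\tilde X_C = \Phi^\pi$.  By (S2) this determines $\Phi^\pi$.  Hence
  $d$ can select $\tilde\Lambda = \Lambda^{\pi, \Phi^\pi}$ and apply
  its original equation.
\end{proof}

\begin{rmk}
  Resampling $\Lambda$ from its conditional law is the device behind
  Proposition 6.1 of \citet{evans:16}.  That an observed variable can
  transmit the value of another is also the reason why the
  instrumental variables model can lose its constraints when the
  treatment is continuous \citep{bonet:01}.  The new ingredient is
  Proposition \ref{prop:scheme}, which requires no variable to have
  spare capacity.
\end{rmk}

\subsection{The HLP Conjecture}

\begin{exm} \label{exm:counter}
  Let $k = 150$ and $m = 10^8$.  Put $C = \{1, \ldots, k\}$ and
  $D_j = \{d_{1j}, \ldots, d_{kj}\}$ for $j = 1, \ldots, m$, and let
  $V$ be the union of these sets.  The mDAG $\H^*$ has an edge
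  $c \to d_{ij}$ whenever $c \neq i$, and no other edges.  Its facets
  are the sets $V \setminus \{c\}$ for $c \in C$ and $V \setminus D_j$
  for $j = 1, \ldots, m$.  Figure \ref{fig:counter} shows the pattern
  of the edges.
\end{exm}

\begin{figure}
\begin{center}
\begin{tikzpicture}
  [rv/.style={circle, draw, very thick, minimum size=8.5mm,
    inner sep=0.3mm}, >=stealth]
  \foreach \i in {1,2,3} {
    \node[rv] (c\i) at (2.2*\i, 0) {$\i$};
    \node[rv] (a\i) at (2.2*\i, 1.9) {$d_{\i 1}$};
    \node[rv] (b\i) at (2.2*\i, -1.9) {$d_{\i 2}$};
  }
  \foreach \i/\j in {1/2, 1/3, 2/1, 2/3, 3/1, 3/2} {
    \draw[->, very thick, color=blue] (c\i) -- (a\j);
    \draw[->, very thick, color=blue] (c\i) -- (b\j);
  }
  \node at (0.8, 1.9) {$D_1$};
  \node at (0.8, 0) {$C$};
  \node at (0.8, -1.9) {$D_2$};
\end{tikzpicture}
\caption{The directed edges of Example \ref{exm:counter}, drawn with
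  $k = 3$ and $m = 2$ for illustration.  Each facet omits either one
  vertex of $C$ or one whole row $D_j$.}
\label{fig:counter}
\end{center}
\end{figure}

\begin{cor} \label{cor:hlp}
  The mDAG $\H^*$ is saturated but not orderable.  Hence the HLP
  conjecture is false.  Moreover, $\H^*$ cannot be turned into a
  complete DAG by (R1)--(R3) and the inverses of (R2) and (R3).
\end{cor}

\begin{proof}
  The mDAG with the same edges as $\H^*$ and the single facet $V$ is
  saturated.  It satisfies the hypotheses of Theorem \ref{thm:main},
  with $B = V$ and $\pa(C) = \emptyset$, so $\H^*$ is saturated too.

  For every vertex $v$, the set $N(v)$ contains $C$ and meets each
  $D_j$.  Indeed $N(v) = V$ if $v \notin C$, while
  $N(c) = C \cup \{d_{c1}, \ldots, d_{cm}\}$.  No facet contains such
  a set, so $\H^*$ has no leader.  By Proposition \ref{prop:hlp} it
  fails the HLP criterion, although its model is defined by the empty
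  set of conditional independences.  The last claim follows from
  Proposition \ref{prop:invariant}.
\end{proof}

\section{ADMGs and mDAGs on Four Variables} \label{sec:small}

We now show that nothing of this kind happens for ordinary graphs, or
for small ones.  The critical case is the mDAG $\K$ in Figure
\ref{fig:K}.  It has edges $1 \to 2$, $2 \to 3$, $2 \to 4$ and
$3 \to 4$, and facets $\{1,3\}$, $\{1,4\}$ and $\{2,3,4\}$.

\begin{figure}
\begin{center}
\begin{tikzpicture}
  [rv/.style={circle, draw, very thick, minimum size=7mm,
    inner sep=0.75mm}, >=stealth]
  \node[rv] (1) at (0,0) {$1$};
  \node[rv] (2) at (2,0) {$2$};
  \node[rv] (3) at (4.4,1.3) {$3$};
  \node[rv] (4) at (4.4,-1.3) {$4$};
  \node[circle, minimum size=2mm, inner sep=0mm, fill=red] (U) at (3.6,0) {};
  \draw[->, very thick, color=blue] (1) -- (2);
  \draw[->, very thick, color=blue] (2) -- (3);
  \draw[->, very thick, color=blue] (2) -- (4);
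  \draw[->, very thick, color=blue] (3) -- (4);
  \draw[->, very thick, color=red] (U) -- (2);
  \draw[->, very thick, color=red] (U) -- (3);
  \draw[->, very thick, color=red] (U) -- (4);
  \draw[<->, very thick, color=red] (1) to[bend left=25] (3);
  \draw[<->, very thick, color=red] (1) to[bend right=25] (4);
\end{tikzpicture}
\caption{The mDAG $\K$, which imposes no constraints if $X_1$ is
  binary, but is not saturated.}
\label{fig:K}
\end{center}
\end{figure}

\begin{prop} \label{prop:K}
  \begin{enumerate}[(a)]
  \item If $X_1$ is binary then $\M(\K)$ contains every distribution,
    whatever the other finite state-spaces are.
  \item Let $X_1$ be uniform on $\{1,2,3\}$, let $X_2$ be an
    independent fair bit, and put $X_3 = X_1(1 - X_2)$ and
    $X_4 = X_1 X_2$.  This distribution is not in $\M(\K)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  (a) We may assume that $X_1$ takes both values 0 and 1 with positive
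  probability, since otherwise the facet $\{2,3,4\}$ suffices.  Among
  pairs $(S_0, S_1)$ with $S_i \sim P(x_2 \mid X_1 = i)$, choose a
  joint law minimizing $\Pr(S_0 = S_1)$.  At most one value $s^*$ has
  $\Pr(S_0 = S_1 = s^*) > 0$, for otherwise mass could be moved from
  $(s,s)$ and $(s',s')$ to $(s,s')$ and $(s',s)$.  Put
  \[
    Q(x_1, x_3, x_4) = P(x_1) \, P(x_3, x_4 \mid x_1, X_2 = s^*).
  \]
  If there is no such $s^*$, let $Q$ be the margin of $P$ on these
  three variables.

  Attach to $\{1,3\}$ a variable $W \sim Q(x_3)$.  Attach to $\{1,4\}$
  a pair $(U_t, U_t') \sim Q(x_1, x_4 \mid X_3 = t)$ for each possible
  value $t$ of $W$.  Attach to $\{2,3,4\}$ the pair $(S_0,S_1)$,
  together with draws
  $R_i \sim P(x_3, x_4 \mid X_1 = i, X_2 = S_i)$ for $i = 0,1$.

  Set $X_1 = U_W$ and $X_2 = S_{X_1}$.  If $S_0 \neq S_1$, then
  vertices 3 and 4 can recover $X_1$ from $X_2$, and we set
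  $(X_3, X_4) = R_{X_1}$.  If $S_0 = S_1$, set $X_3 = W$ and
  $X_4 = U'_{X_3}$.  The variable $X_1$ has the correct law and is
  independent of $(S_0,S_1)$.  In both cases, given $(S_0,S_1)$ and
  $X_1 = i$, the pair $(X_3,X_4)$ has law
  $P(x_3, x_4 \mid X_1 = i, X_2 = S_i)$.  So this realizes $P$.

  (b) Suppose there is a realization, and write $b$, $c$ and $d$ for
  values of $\Lambda_{13}$, $\Lambda_{14}$ and $\Lambda_{234}$.  Thus
  \[
    X_1 = f_1(b,c), \quad X_2 = f_2(X_1, d), \quad
    X_3 = f_3(X_2, b, d), \quad X_4 = f_4(X_2, X_3, c, d).
  \]
  Since $\Lambda_{234}$ is independent of $X_1$, each of the three
  variables $f_2(x, \Lambda_{234})$ is a fair bit.  Some two of them
  agree with positive probability, and by symmetry we may take these
  to be $x = 1$ and $x = 2$.  Two fair bits are both 0 with the same
  probability that they are both 1.  Hence there are values $d_0$ and
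  $d_1$ with $f_2(1,d_i) = f_2(2,d_i) = i$.

  If $f_1(b,c) = x \in \{1,2\}$, then using $d_0$ gives
  $f_3(0,b,d_0) = x$, and using $d_1$ gives $f_4(1,0,c,d_1) = x$.  So
  the events $X_1 = 1$ and $X_1 = 2$ use disjoint sets of values $b$,
  and disjoint sets of values $c$.  By independence there are
  $s, t \in [0,1]$ with
  \[
    \frac19 = P(X_1 = 1) \, P(X_1 = 2) \leq st(1-s)(1-t) \leq \frac1{16},
  \]
  which is a contradiction.
\end{proof}

An mDAG without inequality constraints is equivalent to a DAG
\citep{evans:23}.  For $\K$ that DAG would have to be complete, by
(a), and this is excluded by (b).  So $\K$ has inequality constraints,
but has none for binary variables, and Conjecture 1 of
\citet{ansanelli:26} is false.

The other obstructions we need concern only the support of a
distribution.  For distinct $x, y \in \X_V$ let
\[
  \Sigma(x,y) = \{v \in V : x_v \neq y_v, \ x_{\pa(v)} = y_{\pa(v)}\}.
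\]

\begin{lem} \label{lem:obstruct}
  Let $\G$ be a saturated mDAG.
  \begin{enumerate}[(a)]
  \item Every non-empty set of vertices that contains no directed edge
    is a face.
  \item For any distinct $x, y, z \in \X_V$, some face contains two of
    the three sets $\Sigma(x,y)$, $\Sigma(x,z)$ and $\Sigma(y,z)$.
  \item If $\G$ is an ADMG, it does not have distinct vertices
    $1, 2, u, v, w$ such that 1 is a source, $\pa(2) = \{1\}$,
    $u \notin \ch(2)$ and $v, w \notin \ch(1)$.
  \end{enumerate}
\end{lem}

The proof is in the Appendix.  Part (a) is known
\citep[see][Lemma 6.7]{evans:16}, and on four vertices obstructions of
type (b) fall within the support computations of \citet{khanna:24}.

\begin{thm} \label{thm:small}
  Let $\G$ be an ADMG with any number of vertices, or an mDAG with at
  most four.  Then $\G$ is saturated if and only if it is orderable.
\end{thm}

\begin{proof}
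  Orderable graphs are saturated by Proposition \ref{prop:hlp}.  For
  the converse, take a counterexample with as few vertices as
  possible.  By Lemma \ref{lem:basic}(c), all its non-empty proper
  induced subgraphs have leaders, so $\G$ itself has none.

  If $s$ is a source then $N(s)$ is not a face, so by Lemma
  \ref{lem:obstruct}(a) it contains a directed edge.  Thus for every
  source there are two other vertices, joined by a directed edge, that
  are not its children.  In particular $\G$ has an edge, so some
  source has a child, and $|V| \geq 4$.

  Suppose that $|V| = 4$.  Label the vertices so that 1 is a source,
  $\ch(1) = \{2\}$ and $3 \to 4$.  Then $N(1) = \{1,3,4\}$ is not a
  face.  There are three cases.
  \begin{itemize}
  \item If $2 \not\to 3$, then 3 is a source with child 4, so
    $N(3) = \{1,2,3\}$, and this is not a face.  The points $0000$,
    $1001$ and $0110$ give the sets $\{1,4\}$, $\{2,3\}$ and
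    $\{1,3\}$, contradicting Lemma \ref{lem:obstruct}(b).
  \item If $2 \to 3$ and $2 \not\to 4$, then $N(2) = \{1,2,4\}$ and
    $N(3) = \{1,2,3\}$ are not faces.  The points $0000$, $1010$ and
    $1101$ give the sets $\{1,3\}$, $\{1,4\}$ and $\{2\}$, with the
    same contradiction.
  \item If $2 \to 3$ and $2 \to 4$, then $N(2) = \{1,2\}$ is not a
    face.  Hence $\G$ is a subgraph of $\K$, contradicting Proposition
    \ref{prop:K}(b).
  \end{itemize}

  So $|V| \geq 5$ and $\G$ is an ADMG.  Suppose it has two sources
  $s_1$ and $s_2$.  For $i = 1,2$ choose a vertex
  $t_i \notin \{s_1,s_2\}$ that is not a child of $s_i$, and let
  $U = \{s_1, s_2, t_1, t_2\}$.  Then $|N_U(v)| \geq 3$ for all
  $v \in U$, so $\G_U$ has no leader, contrary to minimality.

  There is therefore a single source, say 1.  The second vertex in a
  topological order, say 2, has $\pa(2) = \{1\}$.  Let $v, w$ be
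  distinct vertices other than 1 that are not children of 1, and put
  $U = \{1,2,v,w\}$.  The sets $N_U(1)$, $N_U(v)$ and $N_U(w)$ each
  have at least three elements, so the leader of $\G_U$ is 2.  This
  means that $2 \to v$, $2 \to w$, and $\{1,2\}$ is a face.  Since 2
  is not a leader of $\G$, some $u \notin \{1,2\}$ is not a child of
  2.  The five vertices $1,2,u,v,w$ are distinct, and contradict Lemma
  \ref{lem:obstruct}(c).
\end{proof}

\begin{exm}
  By Theorem \ref{thm:small} and Proposition \ref{prop:hlp}, every
  saturated mDAG on four vertices can be shown to be so by the known
  rules.  Hence the three undecided graphs of
  \citet[][Figure 7.2(e)--(g)]{ansanelli:26}, for which those rules
  fail, are not saturated.  The theorem also covers the three ADMGs in
  Section 6.2 of \citet{evans:16}, in which no vertex has two
  children, and so no vertex is a leader.
\end{exm}

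\section{Discussion} \label{sec:discuss}

Theorem \ref{thm:main} shows that mDAGs can be equivalent for reasons
that the earlier rules do not capture.  The known rules apply because
one set of parents contains another; ours applies because there are
sufficiently many variables.  Some condition on size is unavoidable.
If Example \ref{exm:counter} is built with $k = 2$, then for every $m$
it violates Lemma \ref{lem:obstruct}(b), applied to the zero vector
and the indicator vectors of the two sets
$\{c, d_{c1}, \ldots, d_{cm}\}$.

We have not tried to optimize the constants.  The smallest saturated
mDAG that is not orderable has at least five vertices, by Theorem
\ref{thm:small}, and at most $150(10^8 + 1)$; it would be interesting
to narrow this range.  Since the proof of Lemma \ref{lem:two} uses
finiteness, we also do not know whether Theorem \ref{thm:main} holds
for general state-spaces.

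\citet{evans:16} showed that hyper-edges are needed to represent all
marginal models.  Theorem \ref{thm:small} shows that they are also
needed for a saturated graph to escape the HLP criterion.  Whether the
HLP conjecture holds for ADMGs that do imply conditional independences
remains open, as does a full characterization of Markov equivalence.

\begin{thebibliography}{99}

\bibitem[Ansanelli et~al.(2026)]{ansanelli:26}
M.~M. Ansanelli, E.~Wolfe and R.~W. Spekkens.
The observational partial order of causal structures with latent variables.
\emph{Journal of Causal Inference}, 14(1):20250009, 2026. arXiv:2502.07891.

\bibitem[Bellot(2026)]{bellot:26}
A.~Bellot.
A graphical criterion for linear causal bounds.
arXiv:2611.33950, 2026.

\bibitem[Ben-Or and Linial(1985)]{benor:85}
M.~Ben-Or and N.~Linial.
Collective coin flipping, robust voting schemes and minima of Banzhaf values.
In \emph{26th Annual Symposium on Foundations of Computer Science}, 1985.

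\bibitem[Bonet(2001)]{bonet:01}
B.~Bonet.
Instrumentality tests revisited.
In \emph{17th Conference on Uncertainty in Artificial Intelligence}, 2001.

\bibitem[Csisz\'ar et~al.(1990)]{csiszar:90}
I.~Csisz\'ar, J.~K\"orner, L.~Lov\'asz, K.~Marton and G.~Simonyi.
Entropy splitting for antiblocking corners and perfect graphs.
\emph{Combinatorica}, 10:27--40, 1990.

\bibitem[Evans(2016)]{evans:16}
R.~J. Evans.
Graphs for margins of Bayesian networks.
\emph{Scandinavian Journal of Statistics}, 43:625--648, 2016. arXiv:1408.1809.

\bibitem[Evans(2018)]{evans:18}
R.~J. Evans.
Margins of discrete Bayesian networks.
\emph{Annals of Statistics}, 46:2623--2656, 2018. arXiv:1501.02103.

\bibitem[Evans(2023)]{evans:23}
R.~J. Evans.
Latent-free equivalent mDAGs.
\emph{Algebraic Statistics}, 14:3--16, 2023. arXiv:2209.06534.

\bibitem[Fraser(2020)]{fraser:20}
T.~C. Fraser.
A combinatorial solution to causal compatibility.
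\emph{Journal of Causal Inference}, 8:22--53, 2020.

\bibitem[Henson et~al.(2014)]{henson:14}
J.~Henson, R.~Lal and M.~F. Pusey.
Theory-independent limits on correlations from generalized Bayesian networks.
\emph{New Journal of Physics}, 16:113043, 2014. arXiv:1405.2572.

\bibitem[Khanna et~al.(2024)]{khanna:24}
S.~Khanna, M.~M. Ansanelli, M.~F. Pusey and E.~Wolfe.
Classifying causal structures: ascertaining when classical correlations are
constrained by inequalities.
\emph{Physical Review Research}, 6:023038, 2024. arXiv:2308.02380.

\bibitem[Rosset et~al.(2018)]{rosset:18}
D.~Rosset, N.~Gisin and E.~Wolfe.
Universal bound on the cardinality of local hidden variables in networks.
\emph{Quantum Information and Computation}, 18:910--926, 2018.

\end{thebibliography}

\appendix

\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:dichotomy}}

Let $J$ be a set of 147 coordinates that are not quiet.  For each
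$c \in J$ there is a subset of $\X_c$ with probability in
$[1/70, 69/70]$.  Indeed, if a single value has probability at least
$1/70$ we can use that value, and otherwise we add values until the
total first reaches $1/70$.  Put $\epsilon_c(x) = 1$ if $x_c$ is in
this subset, and $\epsilon_c(x) = -1$ if not.

Let $X$ and $X'$ be independent draws from $P$, and let $n$ be the
(random) number of $c \in J$ with $\epsilon_c(X) \neq \epsilon_c(X')$.
Then
\[
  4 < 147 \cdot 2 \cdot \frac{1}{70} \cdot \frac{69}{70}
  \leq \E\, n \leq 2 + 145 \Pr(n \geq 3),
\]
so $\Pr(n \geq 3) > 1/75$.

Take independent fair signs $\sigma_c$, and let $f(x)$ be the number
of $c \in J$ with $\epsilon_c(x) = \sigma_c$.  Given $X$ and $X'$, the
difference $f(X) - f(X')$ is a sum of $n$ independent fair signs.  If
$n \geq 3$, then with probability at least
$\frac14 \cdot \frac12$ the first three agree and the sum of the
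others does not have the opposite sign.  Hence the signs $\sigma_c$
can be fixed so that
\begin{equation} \label{eqn:far}
  \Pr\big(|f(X) - f(X')| \geq 3\big) > 1/600.
\end{equation}

Let $t$ be the least integer with
$P(f \leq t) \geq 4\gamma = 1/2400$.  If
$P(f \geq t+3) < 1/2400$, then $f(X)$ falls outside $\{t, t+1, t+2\}$
with probability less than $1/1200$, which contradicts
(\ref{eqn:far}).  So $A_0 = \{f \leq t\}$ and $A_1 = \{f \geq t+3\}$
both have probability at least $4\gamma$.  They are at distance at
least three, since $|f(x) - f(x')| \leq \rho(x,x')$. \qed

\subsection{Proof of Lemma \ref{lem:obstruct}}

Given a realization, call an assignment of values to all latent
variables a \emph{configuration}.  By Lemma \ref{lem:basic}(a), the
outcomes of the configurations are exactly the points of the support.
If two configurations have outcomes $x$ and $y$, and
$v \in \Sigma(x,y)$, then they must differ at some facet containing
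$v$.  In particular, if they differ at only one facet then that facet
contains $\Sigma(x,y)$.

\medskip

(a) Let $U$ be such a set.  Realize a distribution whose support
consists of the zero vector $x$ and the indicator vector $y$ of $U$,
so that $\Sigma(x,y) = U$.  Pass from a configuration giving $x$ to
one giving $y$ by changing one latent variable at a time.  A facet at
which the outcome changes contains $U$.

\medskip

(b) Suppose that no face contains two of the sets, and realize a
distribution with support $\{x,y,z\}$.  Divide the facets into three
groups: those containing $\Sigma(y,z)$, those containing
$\Sigma(x,z)$, and the rest.  Write configurations as triples
accordingly.  Changing one variable in the first group can only switch
the outcome between $y$ and $z$, so whether the outcome is $x$ does
not depend on the first entry.  In the same way, whether it is $y$
does not depend on the second entry, and whether it is $z$ does not
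depend on the third.

Let $(a,b,c)$, $(a',b',c')$ and $(a'',b'',c'')$ give $x$, $y$ and $z$
respectively, and consider $(a',b'',c)$.  It does not give $x$,
because $(a'',b'',c)$ gives $z$.  It does not give $y$, because
$(a',b,c)$ gives $x$.  It does not give $z$, because $(a',b'',c')$
gives $y$.  This is a contradiction.

\medskip

(c) By Lemma \ref{lem:basic} we may assume that
$V = \{1,2,u,v,w\}$ and that every pair is a facet.  Realize the
distribution in which $(X_1,X_2)$ is uniform on $\{0,1\}^2$ and
\[
  X_u = X_2, \qquad X_v = X_1(1 - X_2), \qquad X_w = X_1 X_2.
\]
Name the four outcomes by the values of $X_1$ and $X_2$.  Then
$u \in \Sigma(00,01)$, $v \in \Sigma(00,10)$ and $w \in \Sigma(01,11)$.
We have
\[
  X_1 = f_1(\Lambda_{12}, \Lambda_{1u}, \Lambda_{1v}, \Lambda_{1w}),
  \qquad
  X_2 = f_2(X_1, \Lambda_{12}, \Lambda_{2u}, \Lambda_{2v}, \Lambda_{2w}).
\]
The other three latent variables do not affect the outcome, so we fix
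their values.  For $t \in \{u,v,w\}$ write
$L_t = (\Lambda_{1t}, \Lambda_{2t})$.  No value of $L_u$ occurs with
both 00 and 01; no value of $L_v$ occurs with both 00 and 10; and no
value of $L_w$ occurs with both 01 and 11.

Choose a value $(b,b')$ of $L_v$ that occurs with 00, and a value
$(c,c')$ of $L_w$ that occurs with 01.  Together they exclude 10 and
11.  By the form of $f_1$, it follows that $X_1 = 0$ whenever
$\Lambda_{1v} = b$ and $\Lambda_{1w} = c$.  For $i = 0,1$ let
$(a_i,e_i)$ be a value of $L_u$ that occurs with $0i$.  If
$\Lambda_{1v} = b$, $\Lambda_{1w} = c$ and $L_u = (a_i,e_i)$, then the
outcome is $0i$ whatever the remaining variables are.  Therefore
$f_2(0, \cdot, e_i, \cdot, \cdot)$ is identically $i$.

Consequently any configuration with $X_1 = 0$ can be made to give
either 00 or 01 by changing only $\Lambda_{2u}$.  Its value of $L_v$
therefore excludes 10, and its value of $L_w$ excludes 11.  This has
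two consequences.  First, $\Lambda_{1v} = b$ by itself excludes 10,
and $\Lambda_{1w} = c$ by itself excludes 11.  Second, if $(r,r')$ is
a value of $L_v$ that occurs with 10, and $(s,s')$ is a value of $L_w$
that occurs with 11, then each of them forces $X_1 = 1$.

Now fix $\Lambda_{12}$ and $L_u$.  The configuration with
$L_v = (r,r')$ and $L_w = (c,s')$ must give 10, and the one with
$L_v = (b,r')$ and $L_w = (s,s')$ must give 11.  But $f_2$ receives
the same arguments in both, which is a contradiction. \qed

\end{document}
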